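\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rer}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Short proofs of small scale quantum ergodicity in cat maps]{Short proofs of small scale quantum ergodicity\\ in cat maps}
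\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Han proved that almost all eigenstates of a quantum cat map in dimension $N$ are equidistributed at the scales $(\log N)^{-\alpha}$, in the sharp ranges $\alpha<1$ for position space and $\alpha<\frac12$ for phase space. We give a short proof. A trigonometric polynomial sampled at sparse times of the cat map forms a Riesz product, and Jensen's inequality transfers the resulting exponential moment bound to the eigenstates. This replaces the combinatorial estimate of high moments. It also gives more: equidistribution holds simultaneously on all balls whose volume is much larger than $(\log\log N)^2/\log N$.

We also give a short proof of Han's second main theorem, on logarithmic quasimodes which have a prescribed semiclassical measure and fail to equidistribute at small scales. Our argument removes the lower bound on the scales from that theorem.
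\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Small scale quantum ergodicity}
When a classical system is ergodic, most eigenstates of its quantization give a fixed ball a mass close to its normalized volume. One may ask how fast the ball can shrink in the semiclassical limit before this fails. On negatively curved manifolds, Han \cite{Han1} and Hezari--Rivi\`ere \cite{HR} showed that mass and volume remain comparable for radii which are small negative powers of the logarithm of the eigenvalue.

The quantum cat maps of Hannay--Berry \cite{HB} are a model in which the best power is known. Quantum ergodicity at fixed scales is due here to Bouzouina--De Bi\`evre \cite{BDB} and Zelditch \cite{Z}. The first logarithmic scales were obtained by Chang--Zelditch \cite{CZ} and Han \cite{Han2}, and the sharp exponents by Han \cite{Han3}. The purpose of this paper is to give simpler proofs of the two results that \cite{Han3} calls its first and second main theorems.

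\subsection{Quantum cat maps}
Fix $M\in\SL(2,\Z)$ with $|\Tr M|>2$, acting on $\T^2=\R^2/\Z^2$. For each $N\ge2$, its quantization is a unitary operator $\hat M$ on a Hilbert space $\Hc_N$ of dimension $N$. By an eigenbasis we mean an orthonormal basis of $\Hc_N$ that diagonalizes $\hat M$.

A unit vector $\psi\in\Hc_N$ has a position density $|\psi|^2$ on $\T$ and a Husimi function $\Hr_\psi$ on $\T^2$; see Section \ref{sec:quantum}. To treat both at once, let $d\in\{1,2\}$ and define a probability measure on $\T^d$ by
\[\mu_\psi=|\psi|^2\quad\text{if }d=1,\qquad\mu_\psi=\Hr_\psi\,dx\quad\text{if }d=2.\]
Write $B_d(x,r)$ for the open ball in $\T^d$ and $\Vol$ for the Lebesgue measure. The relative mass of a ball is
\[R_\psi(x,r)=\frac{\mu_\psi(B_d(x,r))}{V_d(r)},\quad\text{where }V_1(r)=2r\text{ and }V_2(r)=\pi r^2.\]
Note that $V_d(r)=\Vol(B_d(x,r))$ for $r\le\frac12$.

\subsection{Equidistribution at small scales}
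The first main theorem is \cite[Theorem 1.2]{Han3}.

\begin{thm}[Han]\label{thm:log}
Let $d\in\{1,2\}$ and $0<\alpha<\frac1d$. There is a sequence $\delta_N\to0$ such that, for every $N$ and every eigenbasis $\{\psi_j\}_{j=1}^N$ of $\Hc_N$, the bound
\[\sup_{x\in\T^d}\left|R_{\psi_j}\left(x,(\log N)^{-\alpha}\right)-1\right|\le\delta_N\]
fails for at most $\delta_NN$ indices $j$.
\end{thm}

The statement is false for $\alpha>\frac1d$ by \cite[Theorem 1.8]{Han3}. Our argument gives Theorem \ref{thm:log} in the following stronger form.

\begin{thm}[Discrepancy on all balls]\label{thm:disc}
Let $d\in\{1,2\}$ and $\kappa_N=(\log\log N)^2/\log N$. There are $C$ and $N_0$, depending only on $M$, with the following property. If $N\ge N_0$ and $\{\psi_j\}_{j=1}^N$ is an eigenbasis, then, apart from at most $30N/\log N$ indices $j$,
\[\left|\mu_{\psi_j}(B)-\Vol(B)\right|\le C\sqrt{\kappa_N\left(\Vol(B)+\kappa_N\right)}\]
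holds for all balls $B\subset\T^d$ of radius at most $\frac14$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:log}]
For a ball $B$ of radius $(\log N)^{-\alpha}$ with $d\alpha<1$, we have $\kappa_N/\Vol(B)\to0$. Divide the bound in Theorem \ref{thm:disc} by $\Vol(B)$. For the finitely many $N$ to which it does not apply, take $\delta_N=1$.
\end{proof}

The only earlier proof of Theorem \ref{thm:log} that we know is the one in \cite{Han3}. It approximates balls by Beurling--Selberg polynomials and expands the trace of the $2m$-th power of a time average. It then counts the solutions of $\sum_kM^{t_k}\xi_k=0$ through a cluster decomposition, based on the bad approximability of the eigendirections of $M$. The order $m$ has to grow as $\alpha\to\frac1d$.

We keep only one out of every $C\log\log N$ times. The equation then has no non-trivial solution, so there is nothing to count: the integral of a product over these times is the product of the integrals. Two uses of convexity turn this identity into an exponential moment bound over the eigenbasis. The degree of the observable enters the bound only through its logarithm, so Fej\'er means approximate the balls well enough.

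The scale $\kappa_N$ can be read off from this description. We retain about $K=\log N/\log\log N$ times. The expected number $K\Vol(B)$ of visits to a ball has to dominate the logarithm of the number of balls tested, which is about $\log\log N$.

The ingredients have precedents. Anantharaman--Rivi\`ere \cite{AR} combined exponential moments, a positive quantization, and Jensen's inequality to transfer classical large deviations to eigenfunctions. Their observable is fixed, and their classical input is an asymptotic formula in terms of the topological pressure. We need a bound that is uniform over shrinking observables, and obtain it from the chord inequality of Hoeffding \cite{Ho} and the Riesz product argument from the theory of lacunary series; see Pisier \cite{P}. The two-sided estimate in Lemma \ref{lemma:product} is adapted from \cite[Lemma 4.4]{Han3}, and a grid of centers is also used in \cite{Han3}.

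\subsection{Quasimodes that are not equidistributed at small scales}
A unit vector $\psi$ is called a quasimode of order $\ve$ when $\|(\hat M-e^{i\w})\psi\|\le\ve$ for some real $\w$. The second main theorem is \cite[Theorem 1.5]{Han3}, where (ii) is stated for $4N^{-\frac18}\le r\le r_N$. We prove it for all $0<r\le r_N$.

\begin{thm}[Quasimodes with a prescribed semiclassical measure]\label{thm:quasi}
Given an $M$-invariant probability measure $\mu$ on $\T^2$ and positive numbers $r_N\to0$, one can find positive numbers $\delta_N\to0$ and quasimodes $\psi_N\in\Hc_N$ of order $C(M)/\log N$, for all $N\ge2$, with the following properties.
\begin{enumerate}[(i)]
\item $\Hr_{\psi_N}\,dx\to\mu$ weakly.
\item For both $d=1$ and $d=2$, and for all $0<r\le r_N$,
\[\sup_{x\in\T^d}R_{\psi_N}(x,r)\ge\frac1{\delta_N}\quad\text{and}\quad\inf_{x\in\T^d}R_{\psi_N}(x,r)\le\delta_N.\]
\end{enumerate}
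\end{thm}

As in \cite{Han3}, the quasimodes are weighted time averages of a state placed on a periodic orbit. This construction goes back to Faure--Nonnenmacher--De Bi\`evre \cite{FNDB} and Vergini--Schneider \cite{VS}, among others. The passage to an arbitrary $\mu$, by Sigmund's theorem and a diagonal argument, follows Eswarathasan--Silberman \cite{ES}.

There are two simplifications. Han averages over $\w$ to bound the norm of the superposition from below. We use the same average to control also the quasimode error and the mass away from the orbit, so no overlaps between evolved states have to be estimated. Second, we deduce (ii) from weak convergence alone, by an averaging argument related to \cite[Lemma 6.3]{Han3}. So neither Gaussian tail bounds nor the separation of periodic points is needed.

\subsection*{Organization of the paper}
Sections \ref{sec:classical} and \ref{sec:quantum} contain the classical and the quantum preliminaries. Theorem \ref{thm:disc} is proved in Section \ref{sec:positive}, and Theorem \ref{thm:quasi} in Section \ref{sec:quasi}. The appendix verifies two standard facts on Husimi functions. We quote only the existence of $\hat M$ and, for Theorem \ref{thm:quasi}, Sigmund's theorem. The further results of \cite{Han3}, on polynomial scales and on sharpness, are neither used nor reproved. Throughout, $C$ is a positive constant depending only on $M$, not necessarily the same at each occurrence.

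\section{Hyperbolic toral automorphisms}\label{sec:classical}
\subsection{Sparse times}
The eigenvalues of $M$ have absolute values $e^{\pm\lambda}$, where $e^\lambda>2$. Let $v_\pm$ be corresponding unit eigenvectors, and decompose $x\in\R^2$ as $x_+v_++x_-v_-$. Choose $C_M\ge1$ with $|x_+|+|x_-|\le C_M|x|$ for all $x$. Then
\begin{equation}\label{eq:growth}
\left|(M^tx)_\pm\right|=e^{\pm\lambda t}|x_\pm|\quad\text{and}\quad\left|M^tx\right|\le C_Me^{\lambda|t|}|x|\quad\text{for }t\in\Z.
\end{equation}
For $n\in\Z^2$ and $x=(q,p)$, let $\eb_n(x)=e^{2\pi i(n_2q-n_1p)}$. Since $\det M=1$, we have $\eb_n\circ M^t=\eb_{M^{-t}n}$. A trigonometric polynomial of degree at most $D$ is a linear combination of the $\eb_n$ with $|n|\le D$. A function on $\T$ is identified with a function of $q$ on $\T^2$, so that it involves only the modes with $n_1=0$.

\begin{lemma}[Product formula]\label{lemma:product}
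Let $f$ be a trigonometric polynomial of degree at most $D$, and let $g\in\N$ satisfy $e^{\lambda g}>3C_MD$. Then
\[\int_{\T^2}\prod_{k=0}^{K-1}f\left(M^{2gk}x\right)dx=\left(\int_{\T^2}f\,dx\right)^K\quad\text{for all }K\in\N.\]
\end{lemma}
\begin{proof}
After expanding in Fourier modes, it suffices to show that a relation $\sum_kM^{-2gk}n_k=0$ with $n_k\in\Z^2$ and $|n_k|\le D$ forces all $n_k$ to vanish. Otherwise, let $i$ be the first index with $n_i\ne0$. Then
\[u=M^gn_i=-\sum_{k>i}M^{-(2(k-i)-1)g}n_k\]
is a non-zero integer vector. By \eqref{eq:growth}, the first expression gives $|u_-|\le C_MDe^{-\lambda g}$, and the second gives
\[|u_+|\le C_MD\left(e^{-\lambda g}+e^{-3\lambda g}+\cdots\right)\le2C_MDe^{-\lambda g}.\]
Hence $|u|<1$, a contradiction.
\end{proof}

\subsection{Periodic orbits}
For a periodic orbit $\gamma\subset\T^2$ of $M$, denote by $\mu_\gamma$ the uniform probability measure on $\gamma$. It is the only invariant probability measure carried by $\gamma$. The following special case of a theorem of Sigmund \cite{Si} is used only in Section \ref{sec:quasi}.

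\begin{thm}[Sigmund]\label{thm:Sigmund}
Every $M$-invariant probability measure on $\T^2$ is a weak limit of measures $\mu_\gamma$.
\end{thm}

\section{Quantum cat maps}\label{sec:quantum}
\subsection{States and the quantum map}
Our normalizations agree with those of \cite{Han3}. Given $\theta\in[0,2\pi)^2$, let $\Hc_N$ be the space of sequences $(\psi_k)_{k\in\Z}$ with $\psi_{k+N}=e^{-i\theta_1}\psi_k$. The inner product $\langle\psi,\vp\rangle$ is the sum of $\psi_k\ol{\vp_k}$ over any $N$ consecutive indices. The index $k$ corresponds to the position $q_k=\frac1N(k+\frac{\theta_2}{2\pi})$, and the position density is
\[|\psi|^2=\sum_{k=0}^{N-1}|\psi_k|^2\delta_{q_k}\quad\text{on }\T.\]
For $n\in\Z^2$, the unitary translation $T_N(n)$ acts by
\begin{equation}\label{eq:T}
\left(T_N(n)\psi\right)_k=e^{-\frac{\pi i}Nn_1n_2+2\pi in_2q_k}\psi_{k-n_1}.
\end{equation}
For each $N$, there are $\theta$ and a unitary operator $\hat M$ on $\Hc_N$, the quantum cat map, such that
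\begin{equation}\label{eq:Egorov}
\hat MT_N(n)\hat M^{-1}=T_N(Mn)\quad\text{for all }n\in\Z^2;
\end{equation}
see \cite[Section 6]{BDB} and \cite[Section 3.2]{FNDB}. Any such choice may be fixed.

\subsection{Husimi functions}
Let $\phi(s)=(2N)^{\frac14}e^{-\pi Ns^2}$. Up to an irrelevant phase factor, the coherent state $\Phi_x\in\Hc_N$ at $x=(q,p)$ is
\begin{equation}\label{eq:Phi}
(\Phi_x)_k=\frac1{\sqrt N}\sum_{l\in\Z}e^{-il\theta_1}e^{2\pi iNp(q_k-l)}\phi(q_k-l-q).
\end{equation}
The Husimi function of $\psi\in\Hc_N$ is $\Hr_\psi(x)=N|\langle\psi,\Phi_x\rangle|^2$. The next lemma is standard; a proof is included in Appendix \ref{sec:app}.

\begin{lemma}[Husimi functions]\label{lemma:Husimi}\leavevmode
\begin{enumerate}[(i)]
\item For $\psi\in\Hc_N$ and $n\in\Z^2$,
\[\int_{\T^2}\eb_n\Hr_\psi\,dx=e^{-\frac{\pi|n|^2}{2N}}\langle T_N(n)\psi,\psi\rangle.\]
In particular, $\Hr_\psi$ has integral $\|\psi\|^2$.
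\item Every orthonormal basis $\{\psi_j\}_{j=1}^N$ satisfies $\frac1N\sum_j\Hr_{\psi_j}\le5$ on $\T^2$.
\end{enumerate}
\end{lemma}

For the rest of the paper, let
\[T=\left\lfloor\frac{\log N}{4\lambda}\right\rfloor.\]
Up to this time, the Husimi function is transported by the classical map.

\begin{lemma}[Propagation]\label{lemma:prop}
Let $d\in\{1,2\}$, and let $f$ be a trigonometric polynomial on $\T^d$ of degree at most $D$, with $D\ge1$ and $|f|\le1$. For every unit vector $\psi\in\Hc_N$ and every integer $0\le t\le T$,
\[\left|\int_{\T^d}f\,d\mu_{\hat M^t\psi}-\int_{\T^2}(f\circ M^t)\Hr_\psi\,dx\right|\le CD^4N^{-\frac12}.\]
\end{lemma}
\begin{proof}
First take $f=\eb_n$. By \eqref{eq:Egorov},
\[z=\langle T_N(n)\hat M^t\psi,\hat M^t\psi\rangle=\langle T_N(M^{-t}n)\psi,\psi\rangle,\]
and $|z|\le1$. By \eqref{eq:T} and (i) of Lemma \ref{lemma:Husimi}, the first integral is $z$ if $d=1$ and $e^{-\pi|n|^2/(2N)}z$ if $d=2$. The second is $e^{-\pi|M^{-t}n|^2/(2N)}z$. Both $|n|$ and $|M^{-t}n|$ are at most $C_MDN^{\frac14}$, so the integrals differ by at most $CD^2N^{-\frac12}$. A general $f$ has at most $9D^2$ modes, with coefficients bounded by $1$.
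\end{proof}

\section{Equidistribution at small scales}\label{sec:positive}
In this section, we prove Theorem \ref{thm:disc}. Fix $d\in\{1,2\}$ and an eigenbasis $\{\psi_j\}_{j=1}^N$, with $N$ large in terms of $M$. Let
\[\ell=\lceil\log N\rceil,\quad D=2\ell^2,\quad g=\left\lceil\frac{3\log\ell}\lambda\right\rceil,\quad K=\left\lceil\frac T{2g}\right\rceil.\]
Then $e^{\lambda g}\ge\ell^3>3C_MD$, $2g(K-1)\le T$, and $K\le\ell$.

\subsection{Exponential moments of observables}
\begin{prop}[Exponential moments]\label{prop:exp}
Let $f$ be a trigonometric polynomial on $\T^d$ of degree at most $D$, with $0\le f\le1$ and with mean $v$. Then
\[\frac1N\sum_{j=1}^N\exp\left(sK\left(\int_{\T^d}f\,d\mu_{\psi_j}-v\right)\right)\le15e^{s^2Kv}\quad\text{for }-1\le s\le1.\]
\end{prop}
\begin{proof}
Let $S=\sum_{k=0}^{K-1}f\circ M^{2gk}$. Since $\psi_j$ is an eigenvector, $\mu_{\hat M^t\psi_j}=\mu_{\psi_j}$ for all $t$. So Lemma \ref{lemma:prop} gives
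\[\left|K\int_{\T^d}f\,d\mu_{\psi_j}-\int_{\T^2}S\Hr_{\psi_j}\,dx\right|\le CKD^4N^{-\frac12}\le1.\]
By Jensen's inequality for the probability measures $\Hr_{\psi_j}\,dx$, and by (ii) of Lemma \ref{lemma:Husimi},
\[\frac1N\sum_{j=1}^N\exp\left(sK\int_{\T^d}f\,d\mu_{\psi_j}\right)\le\frac eN\sum_{j=1}^N\int_{\T^2}e^{sS}\Hr_{\psi_j}\,dx\le15\int_{\T^2}e^{sS}\,dx.\]
Since $0\le f\le1$, convexity gives $0<e^{sf}\le1+(e^s-1)f$. The right-hand side has degree at most $D$. Hence, by Lemma \ref{lemma:product},
\[\int_{\T^2}e^{sS}\,dx\le\int_{\T^2}\prod_{k=0}^{K-1}\left(1+(e^s-1)f\circ M^{2gk}\right)dx=\left(1+(e^s-1)v\right)^K\le e^{(s+s^2)Kv}.\]
The last step uses $e^s-1\le s+s^2$ for $|s|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}
\begin{proof}
Let $\kappa=4K^{-1}\log\ell$. By the choice of $K$, we have $\ell^{-1}\le\kappa\le C\kappa_N$.

\textit{Step 1: One observable.} Let $f$ and $v$ be as in Proposition \ref{prop:exp}. We claim that
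\begin{equation}\label{eq:one}
\left|\int_{\T^d}f\,d\mu_{\psi_j}-v\right|\le2\sqrt{\kappa(v+\kappa)}
\end{equation}
for all but $30\ell^{-4}N$ indices $j$. Apply the proposition with $s=\pm\sqrt{\kappa/(v+\kappa)}$, so that $s^2v\le\kappa$. An index violating \eqref{eq:one} contributes a term larger than $e^{2K\kappa}$ to one of the two sums. So there are at most $30e^{-K\kappa}N=30\ell^{-4}N$ such indices.

\textit{Step 2: Finitely many observables.} Consider the Fej\'er kernel
\[F(z)=\prod_{i=1}^d\frac1{\ell^2}\left(\frac{\sin\pi\ell^2z_i}{\sin\pi z_i}\right)^2\quad\text{on }\T^d,\]
which has degree at most $D$. Each factor is a probability density on $\T$, bounded by $(2\ell z_i)^{-2}$ for $|z_i|\le\frac12$. So each factor has mass at most $1/\ell$ on $|z_i|\ge1/(2\ell)$, and $F$ has mass at most $2/\ell$ outside $B_d(0,1/\ell)$. Let
\[f_{y,\rho}=F*\ind_{B_d(y,\rho)}\quad\text{for }y\in\ell^{-1}\Z^d/\Z^d\text{ and }\rho\in\ell^{-1}\Z\cap\left[0,\tfrac12\right],\]
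where a ball of radius $0$ is empty. These are at most $\ell^3$ polynomials, of degree at most $D$, with values in $[0,1]$ and with means $V_d(\rho)$. After discarding at most $30N/\ell$ indices $j$, we have \eqref{eq:one} for all of them.

\textit{Step 3: All balls.} Let $B=B_d(x,r)$ with $r\le\frac14$. Choose a grid point $y$ within $1/\ell$ of $x$. Let $\rho_+$ be the smallest multiple of $1/\ell$ that is at least $r+2/\ell$, and let $\rho_-$ be the largest that is at most $\max\{r-2/\ell,0\}$. The ball $B_d(z,1/\ell)$ lies in $B_d(y,\rho_+)$ if $z\in B$, and it misses $B_d(y,\rho_-)$ if $z\notin B$. Therefore,
\[f_{y,\rho_-}-\frac2\ell\le\ind_B\le f_{y,\rho_+}+\frac2\ell.\]
Moreover, $|V_d(\rho_\pm)-\Vol(B)|\le10/\ell$. Integrating against $\mu_{\psi_j}$ and using \eqref{eq:one}, we obtain
\[\left|\mu_{\psi_j}(B)-\Vol(B)\right|\le\frac{12}\ell+2\sqrt{\kappa\left(\Vol(B)+\frac{10}\ell+\kappa\right)}\]
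for every remaining $j$. Since $\ell^{-1}\le\kappa\le C\kappa_N$, the theorem follows.
\end{proof}

\section{Quasimodes that are not equidistributed at small scales}\label{sec:quasi}
In this section, we prove Theorem \ref{thm:quasi}. We work with a fixed periodic orbit until the last step. Only the order of the quasimodes has to be independent of the orbit.

\subsection{The construction}
\begin{prop}[Quasimodes on a periodic orbit]\label{prop:orbit}
Let $\gamma$ be a periodic orbit. For all $N$ with $T\ge2$, there are quasimodes $\psi_N\in\Hc_N$ of order $64\lambda/\log N$ such that $\Hr_{\psi_N}\,dx$ converges weakly to $\mu_\gamma$, and $|\psi_N|^2$ converges weakly to the projection of $\mu_\gamma$ to the position variable.
\end{prop}
\begin{proof}
\textit{Step 1: A state that follows the orbit.} For $z\in\T^2$, let
\[b_z(x)=\frac{\sin^2\pi(q-z_1)+\sin^2\pi(p-z_2)}2=\frac14\sum_{n\in\{(1,0),(0,1)\}}\left(1-\Rer\eb_n(x-z)\right).\]
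Then $2\dist(x,z)^2\le b_z(x)\le1$. So $a=\prod_{z\in\gamma}b_z$ is a trigonometric polynomial with values in $[0,1]$ and with zero set $\gamma$.

Fix $y\in\gamma$, let $m=\lfloor N^{\frac23}\rfloor$, and choose $k_0$ with $|q_{k_0}-y_1|\le1/N$. Define a unit vector $u\in\Hc_N$ by
\[u_k=m^{-\frac12}e^{2\pi iky_2}\quad\text{for }0\le k-k_0<m,\qquad u_k=0\quad\text{for }m\le k-k_0<N.\]
By \eqref{eq:T}, the real part of $\ol{\eb_n(y)}\langle T_N(n)u,u\rangle$ equals $1-1/m$ for $n=(1,0)$ and is at least $1-2\pi^2m^2/N^2$ for $n=(0,1)$. So (i) of Lemma \ref{lemma:Husimi} gives $\int b_y\Hr_u\,dx\le CN^{-\frac23}$. By the Cauchy--Schwarz inequality,
\[\int_{\T^2}\dist(x,y)\Hr_u(x)\,dx\le CN^{-\frac13}.\]
Let $0\le t\le T$. Since $a$ is Lipschitz and vanishes at $M^ty$, \eqref{eq:growth} gives $a(M^tx)\le C_\gamma N^{\frac14}\dist(x,y)$, with $C_\gamma$ depending on $M$ and $\gamma$. By Lemma \ref{lemma:prop}, after enlarging $C_\gamma$,
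\begin{equation}\label{eq:near}
\int_{\T^2}a\Hr_{\hat M^tu}\,dx\le\ve_N,\quad\text{where }\ve_N=C_\gamma N^{-\frac1{12}}.
\end{equation}

\textit{Step 2: Averaging over the frequency.} Let $w_t=\sqrt{2/T}\sin(\pi t/T)$ for $0\le t\le T$. Then
\[w_0=w_T=0,\quad\sum_{t=0}^Tw_t^2=1,\quad\text{and}\quad\sum_{t=1}^T(w_{t-1}-w_t)^2\le\frac{2\pi^2}{T^2}\le\frac{20}{T^2}.\]
For $\w\in[0,2\pi)$, let
\[\Psi_\w=\sum_{t=0}^Tw_te^{-i\w t}\hat M^tu,\quad\text{so that}\quad(\hat M-e^{i\w})\Psi_\w=e^{i\w}\sum_{t=1}^T(w_{t-1}-w_t)e^{-i\w t}\hat M^tu.\]
When a Hermitian form is evaluated on either sum and averaged over $\w$, the cross terms disappear. So, by \eqref{eq:near}, the function
\[3\|\Psi_\w\|^2-\frac{T^2}{20}\left\|(\hat M-e^{i\w})\Psi_\w\right\|^2-\frac1{\ve_N}\int_{\T^2}a\Hr_{\Psi_\w}\,dx\]
has mean at least $3-1-1$. Choose $\w$ at which it is positive. Then $\Psi_\w\ne0$, and $\psi_N=\Psi_\w/\|\Psi_\w\|$ satisfies
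\begin{equation}\label{eq:quasi}
\left\|(\hat M-e^{i\w})\psi_N\right\|\le\frac8T\le\frac{64\lambda}{\log N}\quad\text{and}\quad\int_{\T^2}a\Hr_{\psi_N}\,dx\le3\ve_N.
\end{equation}

\textit{Step 3: The limit.} Let $\nu$ be a weak limit of $\Hr_{\psi_N}\,dx$ along a subsequence. By \eqref{eq:quasi}, $\int a\,d\nu=0$, so $\nu$ is carried by $\gamma$. For unit vectors $\psi$ and $\vp$, we have $|\Hr_\psi-\Hr_\vp|\le(\Hr_{\psi-\vp}\Hr_{\psi+\vp})^{\frac12}$, and hence $\|\Hr_\psi-\Hr_\vp\|_{L^1}\le2\|\psi-\vp\|$. So \eqref{eq:quasi} gives $\|\Hr_{\hat M\psi_N}-\Hr_{\psi_N}\|_{L^1}\to0$. By Lemma \ref{lemma:prop} with $d=2$ and $t=1$, it follows that $\int f\circ M\,d\nu=\int f\,d\nu$ for all trigonometric polynomials $f$. Thus, $\nu$ is invariant, and $\nu=\mu_\gamma$.

By weak compactness, the whole sequence converges to $\mu_\gamma$. Lemma \ref{lemma:prop} with $d=1$ and $t=0$ gives the limit of $|\psi_N|^2$.
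\end{proof}

\subsection{Proof of Theorem \ref{thm:quasi}}
\begin{proof}
\textit{Step 1: A fixed orbit.} Let $\psi_N$ be as in Proposition \ref{prop:orbit}. Let $d\in\{1,2\}$ and $\delta>0$. We claim that, for all large $N$,
\begin{equation}\label{eq:fail}
\sup_{x\in\T^d}R_{\psi_N}(x,r)\ge\frac1\delta\quad\text{and}\quad\inf_{x\in\T^d}R_{\psi_N}(x,r)\le\delta\quad\text{for all }0<r\le r_N.
\end{equation}
The measures $\mu_{\psi_N}$ converge weakly to a probability measure $\nu$ on $\T^d$ with finite support. For any radii $s_N\to0$, the measures $R_{\psi_N}(x,s_N)\,dx$ converge to $\nu$ as well. Indeed, for $f\in C(\T^d)$, Fubini's theorem gives
\[\int_{\T^d}f(x)R_{\psi_N}(x,s_N)\,dx=\int_{\T^d}\left(\frac1{V_d(s_N)}\int_{B_d(z,s_N)}f\,dx\right)d\mu_{\psi_N}(z),\]
and the inner average tends to $f(z)$ uniformly. If \eqref{eq:fail} failed for infinitely many $N$, at radii $s_N\le r_N$, then passing to the limit would give $\nu\le\delta^{-1}\Vol$ or $\nu\ge\delta\Vol$. Both are impossible for a probability measure with finite support.

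\textit{Step 2: The diagonal argument.} Fix a metric for the weak topology on the probability measures on $\T^2$. By Theorem \ref{thm:Sigmund}, for each $i\in\N$ there is an orbit $\gamma_i$ such that $\mu_{\gamma_i}$ is at distance less than $1/i$ from $\mu$. Denote by $\psi_N^{(i)}$ the quasimodes of Proposition \ref{prop:orbit} for $\gamma_i$. By Step 1, there are $N_1<N_2<\cdots$ such that, for all $N\ge N_i$, the state $\psi_N^{(i)}$ is defined, its Husimi measure is within $1/i$ of $\mu$, and it satisfies \eqref{eq:fail} with $\delta=1/i$ for both values of $d$. Set
\[\psi_N=\psi_N^{(i)}\quad\text{and}\quad\delta_N=\frac1i\quad\text{for }N_i\le N<N_{i+1}.\]
These are quasimodes of order $64\lambda/\log N$ that satisfy (i) and (ii).

For $N<N_1$, let $\psi_N$ be any normalized eigenvector. The mean of $R_{\psi_N}(\cdot,r)$ is $\Vol(B_d(0,r))/V_d(r)$, which is bounded above and away from zero for $0<r\le r_N$. So (ii) holds with $\delta_N$ large enough.
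\end{proof}

\appendix
\section{Coherent states and Husimi functions}\label{sec:app}
\begin{proof}[Proof of Lemma \ref{lemma:Husimi}]
(i) Since $q_k-l=q_{k-lN}$ and $e^{il\theta_1}\psi_k=\psi_{k-lN}$, formula \eqref{eq:Phi} gives
\[\Hr_\psi(q,p)=\left|\sum_{k\in\Z}\psi_k\phi(q_k-q)e^{-2\pi ikp}\right|^2.\]
Integration in $p$ yields
\[\int_0^1e^{-2\pi in_1p}\Hr_\psi(q,p)\,dp=\sum_{k\in\Z}\psi_{k-n_1}\ol{\psi_k}\,\phi(q_{k-n_1}-q)\phi(q_k-q).\]
With $c_k=q_k-\frac{n_1}{2N}$, the product of the two Gaussians is $e^{-\frac{\pi n_1^2}{2N}}\sqrt{2N}e^{-2\pi N(q-c_k)^2}$. Multiply by $e^{2\pi in_2q}$ and integrate over $q\in[0,1]$. As $\psi_{k-n_1}\ol{\psi_k}$ is $N$-periodic in $k$, the integral unfolds to $\R$:
\begin{align*}
\int_{\T^2}\eb_n\Hr_\psi\,dx&=e^{-\frac{\pi n_1^2}{2N}}\sum_{k=0}^{N-1}\psi_{k-n_1}\ol{\psi_k}\int_\R\sqrt{2N}e^{-2\pi N(q-c_k)^2+2\pi in_2q}\,dq\\
&=e^{-\frac{\pi|n|^2}{2N}}\sum_{k=0}^{N-1}e^{2\pi in_2c_k}\psi_{k-n_1}\ol{\psi_k}.
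\end{align*}
By \eqref{eq:T}, the last sum is $\langle T_N(n)\psi,\psi\rangle$.

(ii) By Parseval's identity and \eqref{eq:Phi},
\[\frac1N\sum_{j=1}^N\Hr_{\psi_j}(x)=\|\Phi_x\|^2\le\frac1N\left(\sup_{s\in\R}\sum_{l\in\Z}\phi(s-l)\right)\sum_{k\in\Z}\phi(q_k-q).\]
The sum of a Gaussian over $\Z$ is at most its maximum plus its integral, so $\sum_le^{-\pi b(s-l)^2}\le1+b^{-\frac12}$. Using this with $b=N$ and $b=1/N$, we bound the right-hand side by $\sqrt2(1+N^{-\frac12})^2$, which is at most $5$ for $N\ge2$.
\end{proof}

\end{document}
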